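\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{mydef}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kh}{\widetilde{\mathrm{Kh}}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{Quasi-alternating arborescent and generalised Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Issa's classification of quasi-alternating Montesinos links in two directions. First, an arborescent link is quasi-alternating if its weighted tree can be cut into positive linear graphs. This condition is also necessary for a class of definite trees with arbitrarily many nodes. Second, we classify the quasi-alternating generalised Montesinos links. We also show that Issa's characterisation by definite fillings of the double branched cover fails for definite trees with two nodes.
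\end{abstract}

\maketitle

\section{Introduction}

The following class of links, which contains the non-split alternating links, is due to Ozsv\'ath and Szab\'o \cite{OS2}.

\begin{mydef}
The \emph{quasi-alternating} links form the smallest class that contains the unknot, and contains a link $L$ whenever the two smoothings $L_0,L_1$ of some crossing of $L$ lie in the class and $\det L=\det L_0+\det L_1$.
\end{mydef}

Write $\Sigma(L)$ for the double branched cover, and $\Kh(L)$ for reduced Khovanov homology with $\Z/2$ coefficients. A quasi-alternating link $L$ has three properties that we shall use.
\begin{enumerate}[(i)]
\item $\Kh(L)$ is thin, so $\dim\Kh(L)=\det L$ \cite{MO}.
\item $\Sigma(L)$ is an L-space \cite[Proposition 3.3]{OS2}.
\item $\Sigma(L)$ bounds smooth definite $4$-manifolds of both signs with $H_1(\,\cdot\,;\Z)=0$ \cite[Proof of Lemma 3.6]{OS2}.
\end{enumerate}

Champanerkar--Kofman \cite{CK} and Greene \cite{G1} determined the quasi-alternating pretzel links. Qazaqzeh--Chbili--Qublan \cite{QCQ} and Champanerkar--Ording \cite{CO} found a family of quasi-alternating Montesinos links, and Issa \cite{Issa} proved that there are no others. Let $M(e;r_1,\dots,r_p)$ be the Montesinos link with $0<r_i<1$ in which $r_i$ stands for Issa's $\beta_i/\alpha_i$. If its determinant is non-zero, we may reflect it so that $e>\sum r_i$. Issa's theorem says that it is then quasi-alternating if and only if
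\begin{equation}\label{eq:issa}
e\ge p,\qquad\text{or}\qquad e=p-1\ \text{ and }\ r_i+r_j<1\text{ for some }i\ne j.
\end{equation}

Up to reflection, these links are the arborescent links of positive definite star-shaped trees. To treat other trees, call a vertex a \emph{leaf} if it has valence one, and a \emph{node} if it has valence at least three. A \emph{leg} at a node $v$ of $\Gamma$ is a component of $\Gamma-v$ containing no node of $\Gamma$. If its weights are $a_1,\dots,a_h$, read from $v$, its \emph{value} is $1/[a_1,\dots,a_h]$, where $[a_1,\dots,a_h]=a_1-1/[a_2,\dots,a_h]$.

\begin{mydef}\label{def:dec}
A \emph{decomposition} of a weighted tree $\Gamma$ consists of
\begin{itemize}
\item a partition of the edges into paths, such that each vertex of valence at least two is interior to exactly one path, and
\item a splitting of the weight of each vertex into positive integer \emph{shares}, one for each path containing that vertex.
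\end{itemize}
The shares make each path a weighted linear graph. The decomposition is \emph{positive} if every path is positive definite, except that a path joining a leaf to a node need only be positive semidefinite. A tree without nodes is regarded as a single path.
\end{mydef}

Our main result is the following.

\begin{thm}\label{thm:trees}
Let $L$ be an arborescent link with positive definite tree $\Gamma$.
\begin{enumerate}[(a)]
\item If $\Gamma$ has a positive decomposition, then $L$ is quasi-alternating.
\item Suppose that each node of $\Gamma$ is adjacent to a leaf of even weight, or has two legs whose values sum to less than $1$. Then the following are equivalent:
\begin{enumerate}[(1)]
\item $L$ is quasi-alternating;
\item $\dim\Kh(L)=\det L$;
\item $\Gamma$ has a positive decomposition.
\end{enumerate}
\end{enumerate}
\end{thm}

For the star-shaped tree of $M(e;r_1,\dots,r_p)$, a positive decomposition exists exactly when \eqref{eq:issa} holds. Part (b) puts no bound on the number of nodes or on the weights. Its hypothesis holds, for instance, if all weights are at least $2$ and each node is adjacent to two leaves. The proof decides condition (3) in one pass through the tree. As an example, join two nodes of weight $2$ through a vertex of weight $b\ge3$, and give each node two leaves of weight $2$. The resulting link is quasi-alternating exactly when $b\ge5$.

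Montesinos links account for the Seifert fibered spaces over $S^2$. For a non-orientable base of genus $g\geq 1$, one uses the \emph{generalised Montesinos link} $M_g(e;r_1,\dots,r_p)$ \cite{Mon}. It is obtained from $M(e;r_1,\dots,r_p)$ by adding $g$ parallel rings around the two strands joining consecutive tangles. We classify these links completely.

\begin{thm}\label{thm:ring}
Let $g\ge1$ and $0<r_i<1$. The link $M_g(e;r_1,\dots,r_p)$ is quasi-alternating if and only if $g=1$, $\;|e-\sum r_i|<2$, and both of the following hold:
\begin{enumerate}[(1)]
\item $e\ge p-2$, or else $e=p-3$ and $r_i+r_j<1$ for some $i\ne j$;
\item $e\le 2$, or else $e=3$ and $r_i+r_j>1$ for some $i\ne j$.
\end{enumerate}
\end{thm}

In particular, a quasi-alternating link of this kind has at most six rational tangles.

Issa also showed that properties (ii) and (iii) characterise the quasi-alternating Montesinos links, and asked how far this extends to other links \cite[Corollary 1]{Issa}. It fails as soon as a definite tree has a second node. Recall that the double branched cover of a quasi-alternating link is a \emph{formal L-space} in the sense of Greene--Levine \cite{GL}.

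\begin{thm}\label{thm:counter}
There are infinitely many arborescent knots $K$, given by positive definite trees with two nodes, which satisfy (ii) and (iii) and for which $\Sigma(K)$ is not a formal L-space. In particular, these knots are not quasi-alternating.
\end{thm}

We have not classified all quasi-alternating arborescent links. We do not know whether the converse of Theorem \ref{thm:trees}(a) holds for every definite tree, and the only indefinite trees we treat are those behind Theorem \ref{thm:ring}. Property (i) alone cannot give that converse, by Greene's thin Montesinos examples \cite{G1}. Properties (ii) and (iii) cannot give it either, by Theorem \ref{thm:counter}.

Our proof of Theorem \ref{thm:trees}(a) develops the tangle replacement method of Champanerkar--Kofman \cite{CK}; see also Watson \cite{Wat} and Chbili--Kaur \cite{ChK}. The tangles that we insert need not be alternating. For part (b) we replace branches of the tree by rational tangles, using the gluing theorems of Kotelskiy--Watson--Zibrowius \cite{KWZ} and Hanselman--Rasmussen--Watson \cite{HRW}, until a known obstruction for Montesinos links applies. Theorem \ref{thm:ring} also needs the lattice argument of Greene and Issa, in which we replace the central sphere of the plumbing by a projective plane. Theorem \ref{thm:counter} rests on Greene's changemaker theorem \cite{G2}.

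\section{Preliminaries}

We use Conway's tangle calculus \cite{Con}. The horizontal sum of two tangles is $T+T'$, the quarter turn of $T$ is $\rho T$, and the numerator and denominator closures are $N(T)$ and $D(T)$. A slope $z\in\Q\cup\{\infty\}$ also denotes the rational tangle with fraction $z$, and $T-z$ means $T+(-z)$. We write $T(z)=N(T+z)$, so that $T(0)=N(T)$ and $T(\infty)=D(T)$. The link $D(T+T')$ is a connected sum of $D(T)$ and $D(T')$. Connected sums of quasi-alternating links are quasi-alternating \cite{CK}.

A \emph{flip} is a half turn about a coordinate axis. Rational tangles are invariant under flips, and an integer tangle can be moved past a summand at the cost of flipping that summand. All properties of tangles defined below are invariant under flips, so we suppress flips from the notation.

Every tangle has a vector $d(T)=\pm(p,q)\in\Z^2$ with $|p|=\det N(T)$ and $|q|=\det D(T)$. These vectors satisfy
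\[
d(T+T')=\pm(pq'+qp',\,qq'),\qquad d(\rho T)=\pm(-q,p).
\]
If $d(T)\ne0$, the \emph{fraction} of $T$ is $f(T)=p/q$, and $\det T(z)$ vanishes only for $z=-f(T)$. Let $\varphi$ be a composite of the operations $\rho$ and $T\mapsto T\pm1$. We also write $\varphi$ for its action on slopes. For each tangle $U$ there is a tangle $\varphi^*U$ with $N(\varphi^*U+T)=N(U+\varphi T)$ for all $T$.

The \emph{arc} $[x,y]$ is the set of slopes met on going from $x$ to $y$ in the increasing direction, through $\infty$ if necessary. It is a \emph{Farey arc} if $x$ and $y$ are at distance one.

The quadratic form of a tree $\Gamma$ with integer weights $w(v)$ is $\sum_v w(v)x_v^2-2\sum_{uv}x_ux_v$, where the second sum is over the edges. Let $B$ be a weighted tree with root $u$, and let $B_1,\dots,B_k$ be the components of $B-u$, rooted at the neighbours of $u$. Define
\[
T_B=w(u)+\rho T_{B_1}+\dots+\rho T_{B_k},
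\]
allowing any order of the summands and any flips. An \emph{arborescent link with tree $\Gamma$} is a link of the form $N(T_\Gamma)$. This family of links does not depend on the root. Up to orientation, the double branched cover of each of them is the boundary of the plumbing on $\Gamma$ \cite{BS}. If $B$ is positive definite, then $f(T_B)=w(u)-\sum_i 1/f(T_{B_i})$ is positive.

Finally, let $R=\rho\bigl(\tfrac12+(-\tfrac12)\bigr)$. This tangle consists of two horizontal strands and a ring around them. We have
\[
M(e;r_1,\dots,r_p)=N(e-r_1-\dots-r_p),
\]
and $M_g(e;r_1,\dots,r_p)$ is obtained by adding $g$ copies of $R$ to this sum.

\section{Results}

We begin with Theorem \ref{thm:trees}(a). Say that a tangle $U$ is \emph{good on} an arc $J$ if $U(z)$ is quasi-alternating for every $z\in J$. Say that $T$ is \emph{supported in} $J$ if $N(U+T)$ is quasi-alternating for every $U$ that is good on $J$.

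\begin{lemma}[\cite{CK,Wat}]\label{lem:farey}
Let $J$ be a Farey arc. If $U(z)$ is quasi-alternating at both endpoints of $J$, and $-f(U)\notin J$, then $U$ is good on $J$.
\end{lemma}

\begin{proof}
Let $x,y$ be the endpoints and $z\in J$ their mediant. Then $U(z)$ has a crossing with smoothings $U(x)$ and $U(y)$. The determinants add, because $\det U(\cdot)$ is the absolute value of a linear form that does not vanish on the cone over $J$. Now repeat on the two halves of $J$.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $L$ be the numerator closure of a sum of tangles, all of which have quasi-alternating denominator closure. Let $T_1,\dots,T_k$ be some of the summands. Suppose that $T_i$ is supported in $[m_i,\infty]$ and $f(T_i)\ge m_i$, where $m_i\in\Z$. Let $S$ be the sum obtained by replacing each $T_i$ with $m_i$. If $N(S)$ is quasi-alternating and $f(S)\ge0$, then $L$ is quasi-alternating.
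\end{lemma}

\begin{proof}
Restoring the $T_i$ one at a time, we may assume that $k=1$. Write $L=N(V+T_1)$, where $V$ is the sum of the other summands in cyclic order. Both $V(m_1)=N(S)$ and $V(\infty)=D(V)$ are quasi-alternating. The number $f(V)+m_1=f(S)$ is non-zero, hence positive. By Lemma \ref{lem:farey}, $V$ is good on $[m_1,\infty]$.
\end{proof}

Fix a positive decomposition of $\Gamma$. A \emph{branch} $B$ is one of the two components left on deleting an edge, rooted at the end of that edge. Let $P$ be the path containing the deleted edge. The linear graph $P\cap B$ is a proper subpath of $P$, so it is positive definite. Let $\tau(B)>0$ be its continued fraction, read from the root, and put $r(B)=1/\tau(B)$. We say that $B$ has \emph{leaf type} or \emph{node type} according as the last vertex of $P\cap B$ is a leaf or a node of $\Gamma$. Define
\begin{equation}\label{eq:c}
c(B)=\begin{cases}\lceil r(B)\rceil&\text{if $B$ has leaf type,}\\ \lfloor r(B)\rfloor+1&\text{if $B$ has node type.}\end{cases}
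\end{equation}
For branches $B_i$ adjacent to a given vertex $u$, we abbreviate these numbers to $\tau_i,r_i,c_i$. The positivity condition of Definition \ref{def:dec} then takes the following form.
\begin{itemize}
\item[(P1)] If the path entering $B_i$ ends at the node $u$, with share $n_i$, then $n_i\ge c_i$.
\item[(P2)] If the path through $u$ has share $m$ and enters $B_i$ and $B_j$, then $m\ge r_i+r_j$. The inequality is strict if $B_i$ and $B_j$ have the same type.
\end{itemize}

Let $\tau=\tau(B)$. If $B$ has leaf type, call a tangle $U$ \emph{admissible for $B$} if it is good on $[\tau,\infty]$. If $B$ has node type, call $U$ admissible in either of two cases:
\begin{itemize}
\item $U$ is good on a Farey arc that contains $[\tau,\infty]$ and does not have $\tau$ as an endpoint;
\item $U$ is the rational tangle $-t$, where $t\in\Q$ and $t\le\tau$.
\end{itemize}
In all cases $D(U)$ is quasi-alternating and $f(U)+\tau\ge0$.

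\begin{lemma}\label{lem:suff}
Suppose that $\Gamma$ has a positive decomposition. For every branch $B$, the fraction $f(T_B)$ is finite and at least $\tau(B)$, and $N(U+T_B)$ is quasi-alternating for every admissible $U$. Moreover, every link with tree $\Gamma$ is quasi-alternating.
\end{lemma}

\begin{proof}
We induct on the number of vertices of $\Gamma$ and, for fixed $\Gamma$, on that of $B$.

The assertion for a branch $B$ has two consequences. The tangle $0$ is admissible, so $D(\rho T_B)=N(T_B)$ is quasi-alternating. Next, let $c\ge c(B)$ be an integer. If $U$ is good on $[-c,\infty]$, then $\rho^*U$ is good on the Farey arc $[1/c,0]$, and so is admissible. Hence $\rho T_B$ is supported in $[-c,\infty]$, and $f(\rho T_B)\ge-c$. We may therefore apply Lemma \ref{lem:insert} to branches already treated.

Let $B$ have root $u$, let $B_1,\dots,B_k$ be the components of $B-u$, and let $P$ and $\tau$ be as above. If $k=0$, then $T_B$ is the rational tangle $\tau$, and there is nothing to prove.

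\smallskip\noindent\emph{Case 1: $P$ passes through $u$.} Say that $P$ enters $B_1$ and has share $m$ at $u$. Then $\tau=m-r_1$ and $w(u)=m+\sum_{i\ge2}n_i$, so (P1) gives $f(T_B)\ge\tau$. Let $U$ be admissible. We use Lemma \ref{lem:insert} to replace $\rho T_{B_i}$ with $-n_i$ for $i\ge2$. The resulting sum has fraction at least $f(U)+\tau\ge0$. Its closure is
\[
N(U+m+\rho T_{B_1})=N(\varphi^*U+T_{B_1}),\qquad\varphi(z)=m-1/z.
\]
The map $\varphi$ takes $[\tau_1,\infty]$ onto $[\tau,m]$ and takes Farey arcs to Farey arcs. If $U=-t$ with $t\le\tau$, then $\varphi^*U=-t'$ with $t'=1/(m-t)\le\tau_1$. So $\varphi^*U$ is admissible for $B_1$ in every case, and the closure is quasi-alternating by induction.

\smallskip\noindent\emph{Case 2: $P$ ends at the node $u$.} Its share there is $\tau$. Lowering the weight of $u$ by $\tau$ turns $B$ into a tree with a positive decomposition, which is smaller than $\Gamma$. Hence $T_B=\tau+T$, where $N(T)$ is quasi-alternating. Let the path through $u$ have share $m$ and enter $B_1$ and $B_2$. Then
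\[
f(T)\ge(m-r_1-r_2)+\sum_{i\ge3}(n_i-r_i)\ge0,
\]
and in fact $f(T)>0$ because $\det N(T)\ne0$. The link $D(T)$ is a connected sum of the $N(T_{B_i})$, so $T$ is good on $[0,\infty]$ by Lemma \ref{lem:farey}. This deals with the admissible tangles $-t$.

Absorbing the integer $\tau$ into $U$, it remains to show that $T$ is supported in each Farey arc that contains $[0,\infty]$ and does not have $0$ as an endpoint. Edges of the Farey graph do not cross, so such an arc contains one of
\[
J_0=[-1,\infty],\qquad J_l=\Bigl[-\frac1{l+1},-\frac1l\Bigr]\quad(l\ge1).
\]
We induct on $l$.

By \eqref{eq:c} we have $c_1+c_2\le r_1+r_2+2$, with equality only if $B_1$ and $B_2$ both have node type. So (P2) gives $c_1+c_2<m+2$, that is, $m-c_1-c_2\ge-1$. Let $U$ be good on $J_0$. Then $f(U)>1$, and $U(m-c_1-c_2)$ is quasi-alternating. Apply Lemma \ref{lem:insert}, replacing $\rho T_{B_i}$ with $-c_i$ for $i\le2$ and with $-n_i$ for $i\ge3$. It shows that $N(U+T)$ is quasi-alternating.

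Now let $U$ be good on $J_l$, with $l\ge1$. Let $\psi$ be the vertical half twist, which acts on slopes by $z\mapsto z/(1-z)$. Then $\psi J_{l-1}=J_l$, so $\psi^*U$ is good on $J_{l-1}$, and $N(U+\psi T)$ is quasi-alternating. Draw $T$ as $\psi^{-1}(\psi T)$. The two smoothings of the outer crossing turn $N(U+T)$ into
\[
N(U+\psi T)\qquad\text{and}\qquad N(U)\,\#\,N(T).
\]
The second link is quasi-alternating because $0\in J_l$. Write $d(T)=(p,q)$ with $p,q>0$. The two smoothed tangles have vectors $(p,q-p)$ and $(0,p)$, whose sum is $(p,q)$. These vectors are the images under $\psi$ of $(p,q)$ and $(0,p)$, so they lie in the same convex cone over $J_l$. Hence the determinants add, and $N(U+T)$ is quasi-alternating. This completes Case 2.

\smallskip
It remains to treat $\Gamma$ itself. If it has no node, then its link is an unknot or a two-bridge link of non-zero determinant. Otherwise root $\Gamma$ at a node $u$. Use Lemma \ref{lem:insert} to replace $\rho T_{B_i}$ with $-n_i$ for every branch whose path ends at $u$. The resulting sum has non-negative fraction by (P2). Its closure is a link whose tree is smaller and has a positive decomposition, so induction finishes the proof.
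\end{proof}

We turn to obstructions. Following \cite{KWZ}, call $L$ an \emph{A-link} if $\dim\Kh(L)=\det L$. An A-link has non-zero determinant, and its double branched cover is an L-space by the spectral sequence of \cite{OS2}. Call $z$ a \emph{thick slope} of $T$ if $N(T-z)$ is not an A-link. Thus $f(T)$ is a thick slope of $T$, and $z$ is thick for $T$ if and only if $\varphi(z)$ is thick for $\varphi T$.

\begin{lemma}[{\cite[Theorems 1.8 and 1.12]{KWZ}}]\label{lem:kwz}
Let $T$ and $U$ be tangles.
\begin{enumerate}[(1)]
\item The set of slopes that are not thick for $T$ is empty, a point or an interval in $\Q\cup\{\infty\}$. In particular, if $D(T)$ is an A-link, then the thick slopes form an interval in $\Q$.
\item If $N(U+T)$ is an A-link and $z$ is a thick slope of $T$, then $N(U+z)$ is an A-link.
\end{enumerate}
\end{lemma}

So an A-link remains an A-link when a tangle in it is replaced with one of its thick slopes.

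\begin{lemma}\label{lem:even}
Let $a\ge2$ be even.
\begin{enumerate}[(1)]
\item Every $z$ with $|z|\le1/a$ is a thick slope of $\frac1a+(-\frac1a)$.
\item If $0\le s_i\le1/a$ for all $i$, then the numerator closure of a sum of $\frac1a,-\frac1a,s_1,\dots,s_k$, in any order, is not an A-link.
\end{enumerate}
\end{lemma}

\begin{proof}
Manion \cite{Man} showed that the reduced integral Khovanov homology of the pretzel link $P(-a,a,a)$ is free, and is non-zero in two adjacent $\delta$-gradings. So neither this link nor its reflection is an A-link, and the slopes $\pm1/a$ are thick. The denominator closure is a connected sum of two-bridge links of determinant $a$, so (1) follows from Lemma \ref{lem:kwz}(1).

By (1), the slope $-1/a$ is thick for $(-\frac1a)+s_i$ and for $s_i+(-\frac1a)$. If the link in (2) were an A-link, we could absorb the $s_i$ into $-1/a$ one at a time. We would arrive at $N(\frac1a+(-\frac1a))$, which has determinant zero.
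\end{proof}

The next two lemmas concern L-spaces.

\begin{lemma}[{\cite[Lemma 1]{Issa}}]\label{lem:laufer}
If $0<r_i<1$ and $\sum r_i<e\le p-2$, then $\Sigma(M(e;r_1,\dots,r_p))$ is not an L-space.
\end{lemma}

\begin{lemma}[{\cite[Theorem 13]{HRW}}]\label{lem:hrw}
Suppose that an L-space is the union of two manifolds with incompressible torus boundary. Then every slope on the torus lies in the interior of the set of L-space filling slopes of at least one of them.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Part (a), and with it the implication (3)$\Rightarrow$(1), is contained in Lemma \ref{lem:suff}. The implication (1)$\Rightarrow$(2) is property (i). We prove (2)$\Rightarrow$(3).

Assume that $L$ is an A-link. We may suppose that $\Gamma$ has a node, and we root it at one. For a vertex $u$, let $B$ be the subtree formed by $u$ and its descendants. Working from the leaves to the root, we define a number $\tau=\tau(B)$ and a type for $B$, with the following properties.
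\begin{enumerate}[(A)]
\item If $\tau>0$, then attaching a leaf of large weight to $u$ gives a tree with a positive decomposition, in which $B$ is a branch with this number and type.
\item If $B$ has leaf type, then $\tau$ is a thick slope of $T_B$.
\item If $B$ has node type, then replacing some disjoint subtangles of $T_B$ with thick slopes gives a tangle $T_B^\flat$ with two properties. Its double branched cover has incompressible boundary, and $\Sigma(N(T_B^\flat-t))$ is not an L-space for any rational $t>\tau$ sufficiently close to $\tau$.
\item If $B\ne\Gamma$, then $\tau>0$. If $B=\Gamma$, then $\tau\ge0$, with strict inequality for leaf type.
\end{enumerate}
By Lemma \ref{lem:kwz}(2), the slopes $t$ in (C) are thick for $T_B$. Let $B_1,\dots,B_k$ be the components of $B-u$, and assume that (A)--(D) hold for them.

We first show that (D) follows from (B) and (C). The links $N(T_{B_i})$ are quasi-alternating by (A), (D) and Lemma \ref{lem:suff}, so $D(T_B)$ is quasi-alternating too. Hence the thick slopes of $T_B$ form an interval in $\Q$. If $B\ne\Gamma$, write $L=N(U+T_B)$ and put $t_0=-f(U)$. Then $0<t_0<f(T_B)$ because $\Gamma$ is positive definite. Since $\det U(t_0)=0$, Lemma \ref{lem:kwz}(2) shows that $t_0$ is not thick for $T_B$. If $B=\Gamma$, put $t_0=0$, which is again smaller than $f(T_B)$ and is not thick. In both cases $f(T_B)$ is thick, so every thick slope exceeds $t_0$. Now (B) and (C) give $\tau\ge t_0$, with strict inequality for leaf type. This proves (D).

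If $k=0$, put $\tau=w(u)$ and give $B$ leaf type. If $k=1$, put $\tau=w(u)-1/\tau_1$ and give $B$ the type of $B_1$. Here (A)--(C) are immediate, using in the second case that $T_B=\varphi T_{B_1}$ with $\varphi(z)=w(u)-1/z$. In particular, a leg has leaf type, and $1/\tau$ is its value.

Suppose that $k\ge2$, so that $u$ is a node. Put $r_i=1/\tau_i$, define $c_i$ by \eqref{eq:c}, and set
\[
s_i=c_i-r_i\in[0,1],\qquad n=w(u)+1-\sum_i c_i.
\]
Call a pair $i\ne j$ \emph{large} if $s_i+s_j>1$, or if $s_i+s_j=1$ and $B_i,B_j$ have different types. Every leg at $u$ is one of the $B_i$. So the hypothesis of the theorem provides some $B_i$ which is a leg with $0<r_i<1$. We call it the \emph{distinguished leg}.

\smallskip\noindent\emph{Case 1: there is no large pair.} Two legs whose values sum to less than $1$ would form a large pair. So we may take $B_1$ to be a leaf of even weight $a$. Then $c_1=1$ and $s_1=1-1/a$. For $i\ge2$ we have $s_i\le1/a$, with strict inequality for node type. Put
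\[
\tau=n-1/a
\]
and give $B$ leaf type. For (A), let the path from the new leaf pass through $u$ to $B_1$ with share $n$. Let the path entering $B_i$, for $i\ge2$, end at $u$ with share $c_i$.

For (B), note that for $i\ge2$ the tangle $\rho T_{B_i}$ has a thick slope $-c_i+s_i'$ with $0\le s_i'\le1/a$. Indeed, we can take $s_i'=s_i$ for leaf type, and $s_i'$ slightly larger than $s_i$ for node type. Make these replacements in $N(T_B-\tau)$. The integer parts cancel, leaving the closure of a sum of $\frac1a,-\frac1a,s_2',\dots,s_k'$. By Lemmas \ref{lem:even}(2) and \ref{lem:kwz}(2), the slope $\tau$ is thick for $T_B$.

\smallskip\noindent\emph{Case 2: some pair, say $1,2$, is large.} Put
\[
\tau=n
\]
and give $B$ node type. For (A), join the paths entering $B_1$ and $B_2$ through $u$, with share $c_1+c_2-1$. This satisfies (P2), because $c_1+c_2-1-r_1-r_2=s_1+s_2-1$. Let the path entering $B_i$, for $i\ge3$, end at $u$ with share $c_i$. Let the path from the new leaf end at $u$ with share $n$.

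To define $T_B^\flat$, fix a small rational $\varepsilon>0$ and treat each $B_i$ as follows.
\begin{itemize}
\item If $B_i$ has leaf type, replace $\rho T_{B_i}$ with $-r_i$, and put $s_i'=s_i$.
\item If $B_i$ has node type and $r_i\notin\Z$, replace $\rho T_{B_i}$ with $-(r_i-\varepsilon)$, and put $s_i'=s_i+\varepsilon<1$.
\item If $B_i$ has node type and $r_i\in\Z$, replace $T_{B_i}$ with $T_{B_i}^\flat$, and put $s_i'=s_i=1$. We call such a branch \emph{integral}.
\end{itemize}
We have $\sum s_i'>1$. If there is an integral branch, this holds because the distinguished leg also contributes. Otherwise it holds because the pair $1,2$ is large. In particular, at least two of the $s_i'$ are positive.

The double branched cover of $T_B^\flat$ consists of a Seifert piece over a planar surface, glued to the covers of the integral branches. Each positive $s_i'$ contributes to the Seifert piece either an exceptional fibre or one of the gluing tori. There are at least two such contributions, so the cover has incompressible boundary.

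Let $t$ be rational, with $0<t-n<\min\{1,\sum s_i'-1\}$. Suppose that $\Sigma(N(T_B^\flat-t))$ is an L-space. Consider an integral branch $B_i$. The cover of the complementary tangle has incompressible boundary, because $t$ and the distinguished leg give two exceptional fibres. By (C), the slope $\tau_i$ is a limit of non-L-space slopes on the side of $T_{B_i}^\flat$. By Lemma \ref{lem:hrw}, we may therefore replace $\rho T_{B_i}^\flat$ with $-(r_i+\varepsilon')$, for any sufficiently small rational $\varepsilon'>0$, and the cover remains an L-space.

Doing this for each integral branch in turn, we reach a Montesinos link
\[
N\bigl(w(u)-t-r_1''-\dots-r_k''\bigr),\qquad\lceil r_i''\rceil=c_i,
\]
whose cover is an L-space. Here $c_i-r_i''$ is as close to $s_i'$ as we wish. The ceilings of $t,r_1'',\dots,r_k''$ sum to $w(u)+2$. So if $p$ of these numbers are not integers, the standard form of the link has $e=p-2$. The fraction of the sum is
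\[
\sum_i(c_i-r_i'')-1-(t-n)>0.
\]
This contradicts Lemma \ref{lem:laufer}, and proves (C).

\smallskip
Finally, take $B=\Gamma$. In Case 2 we have $n\ge0$ by (D). Use the decomposition described there without the new leaf, and add $n$ to the share of the path through $u$. In Case 1 we have $n\ge1$ by (D), so $w(u)\ge\sum c_i$. Let the path entering $B_i$, for $i\ge3$, end at $u$ with share $c_i$. Join the paths entering $B_1$ and $B_2$ through $u$, with the remaining share. That share is at least $c_1+c_2>r_1+r_2$. In both cases we obtain a positive decomposition of $\Gamma$.
\end{proof}

For Theorem \ref{thm:ring} we need two more known results. The first is the case of projective planes of an inequality of Levine--Ruberman--Strle, which extends work of Lawson \cite{Law}.

\begin{lemma}[{\cite[Section 10]{LRS}}]\label{lem:lrs}
Let $Z$ be a smooth closed positive definite $4$-manifold with $H_1(Z)=0$. Let $F\subset Z$ be a smoothly embedded $\RP^2$ with normal Euler number $e$. Then $[F]\in H_2(Z;\Z/2)$ has an integral lift of square at most $e+2$.
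\end{lemma}

The second is the key step in Issa's proof. Recall that a sublattice is \emph{primitive} if the quotient by it is torsion free.

\begin{lemma}[\cite{Issa,LL}]\label{lem:legs}
Take two linear graphs with all weights at least $2$, and with values $r$ and $r'$. Suppose that the orthogonal sum of their lattices embeds primitively in the standard lattice $\Z^n$, and that their first vertices both have a non-zero entry in the same coordinate. Then $r+r'<1$.
\end{lemma}

\begin{proof}
If $r+r'\ge1$, then the graphs have initial segments whose values sum to $1$ \cite[Lemma 3.2]{LL}. Together these segments span a sublattice of finite index in a coordinate sublattice $\Z^d$ \cite[Lemma 3.1]{LL}. Their span has determinant greater than $1$, so it is not primitive. But it is spanned by part of a basis of a primitive sublattice, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
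We have $d(R)=\pm(4,0)$, so $d(R+R)=0$, and the determinant vanishes for $g\ge2$. So let $g=1$, and write $L=N(T+R)$ with $T=e-r_1-\dots-r_p$. The reflection of $L$ is $M_1(p-e;1-r_1,\dots,1-r_p)$. Thus reflection exchanges conditions (1) and (2).

Suppose that $|f(T)|<2$ and that (1) and (2) hold. Then $T(2)=M(e+2;r_1,\dots,r_p)$ is quasi-alternating by \eqref{eq:issa}. By reflection, so is $T(-2)$. Let $U$ be the complement in $L$ of the summand $-\frac12$ of $R$, so that
\[
U(z)=N\bigl(T+\rho(\tfrac12+z)\bigr).
\]
Then $U(-1)=T(2)$ and $U(0)=T(-2)$. For $z\in[-1,0]$, the fraction of $\rho(\frac12+z)$ lies in the arc $[2,-2]$, so $\det U(z)\ne0$. By Lemma \ref{lem:farey}, $L=U(-\frac12)$ is quasi-alternating.

Conversely, suppose that $L$ is quasi-alternating. By Lemma \ref{lem:even}(1), every slope in the arc $[2,-2]$ is thick for $R$. So $T(z)$ is an A-link for all $z$ in this arc, and in particular $|f(T)|<2$. By reflection, it is enough to prove (1). The cover $\Sigma(T(2))$ is an L-space and $e+2>\sum r_i$, so Lemma \ref{lem:laufer} gives $e\ge p-3$. We may therefore assume that $e=p-3$.

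Let $X$ be the following plumbing. Its centre is the disc bundle over $\RP^2$ with orientable total space and Euler number $e$. To this we attach $p$ chains of spheres, with all weights at least $2$ and with values $r_1,\dots,r_p$. The tangle $R$ comes from a vertex of weight $0$ with leaves of weights $2$ and $-2$. So Neumann's $\RP^2$-absorption move \cite{Neu} gives $\partial X=\pm\Sigma(L)$. The group $H_2(X)$ is freely generated by the spheres, and $X$ is positive definite.

By property (iii), $-\partial X$ bounds a positive definite $W$ with $H_1(W)=0$. Since $H_1(\partial X)\to H_1(X)$ is onto, the closed positive definite manifold $Z=X\cup W$ has $H_1(Z)=0$. By Donaldson's theorem \cite{Don}, $H_2(Z)$ is the standard lattice $\Z^n$. The quotient $H_2(Z)/H_2(X)$ embeds in $H_2(W,\partial W)\cong H^2(W)$, which is torsion free. Hence $H_2(X)$ is primitive.

By Lemma \ref{lem:lrs}, the class of the central $\RP^2$ in $(\Z/2)^n$ has at most $e+2=p-1$ non-zero coordinates. The first sphere of each of the $p$ chains meets this $\RP^2$ once, so it has an odd entry in one of those coordinates. Two chains must use the same coordinate. Lemma \ref{lem:legs} then gives $r_i+r_j<1$ for these two chains, which is (1).
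\end{proof}

Before the last proof, we recall the definition of a formal L-space. A \emph{triad} consists of three Dehn fillings of a manifold with torus boundary, along slopes at pairwise distance one. The formal L-spaces form the smallest class of rational homology spheres that contains $S^3$, and contains $Y$ whenever $(Y,Y_0,Y_1)$ is a triad with $Y_0,Y_1$ in the class and $|H_1(Y)|=|H_1(Y_0)|+|H_1(Y_1)|$. In such a triad, the $2$-handle cobordism from one of $Y_0,Y_1$ to $Y$ is negative definite. Consequently every formal L-space bounds a negative definite manifold with $H_1=0$ \cite[Proof of Lemma 3.6]{OS2}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $a\ge7$, and let $b\ge5$ be odd. Take two linear graphs, with $a-1$ and $b-1$ vertices, all of weight $2$. Join a new vertex $u$ of weight $5$ to the third vertex of the first graph and to the second vertex of the second. The resulting tree $\Gamma$ has two nodes. It is positive definite with odd determinant $\Delta=4a+9b$, so it defines a knot $K$. Let $X$ be the plumbing on $\Gamma$ with all weights negated, and let $Y=\partial X=\pm\Sigma(K)$.

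Let $\Z^{a+b}$ have orthonormal basis $e_1,\dots,e_a,f_1,\dots,f_b$. The lattice $\Lambda$ of $\Gamma$ embeds in it by sending the two linear graphs to the vectors $e_i-e_{i+1}$ and $f_{j+1}-f_j$, and by setting
\[
u=-e_1-e_2-e_3+f_1+f_2.
\]
The image is orthogonal to the primitive vector $\sigma=2\sum e_i+3\sum f_j$, whose square is $\Delta$. Comparing determinants, the image is all of $\sigma^\perp$. In particular it is primitive.

Up to automorphism, this is the only embedding of $\Lambda$ in any $\Z^n$. Indeed, a chain of at least four vertices of weight $2$ embeds only in the standard way, and two orthogonal such chains use disjoint coordinates. The $e$-coordinates of $u$ must then be $(k-1,k-1,k-1,k,\dots,k)$ for some integer $k$. They contribute at least $3$ to the square of $u$, with equality only for $k=0$. In the same way the $f$-coordinates contribute at least $2$, with equality only for the vector above. Since $u$ has square $5$, it is determined.

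\smallskip\noindent\emph{$Y$ is an L-space.} Let $x\ne0$ be a non-negative integer combination of the vertices, in which $u$ has coefficient $c$. The $e$-coordinates of $x$ sum to $-3c$ and its $f$-coordinates sum to $2c$, so $x\cdot x\ge5c$. Hence
\[
x\cdot x-\sum_v(w(v)-2)x_v=x\cdot x-3c>0.
\]
This is Artin's criterion \cite{Art} for the plumbing graph of $X$ to be rational. So $Y$ is an L-space by \cite[Theorem 6.3]{Nem}.

\smallskip\noindent\emph{$Y$ satisfies (iii).} The plumbing $X$ is negative definite and simply connected. For the other sign, regard $S^4$ as $\mathbb{C}^2\cup\{\infty\}$, and let $C$ be the closure of a complex line through the origin. Blow up the origin. Then blow up twice more, each time at the point where the last exceptional curve meets the proper transform of $C$. Then blow up $a-3$ more times, each time at a general point of the last exceptional curve. The first $a-1$ exceptional curves now form a chain of $(-2)$-spheres. The proper transform of $C$ is a $(-3)$-sphere which meets this chain once, in its third sphere.

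Repeat the construction with $2$ and $b$ in place of $3$ and $a$. Take the connected sum of the two manifolds at the points at infinity, joining the two proper transforms into a $(-5)$-sphere. This embeds $X$ in a connected sum $Z$ of $a+b$ copies of $\overline{\mathbb{CP}}{}^2$. The induced embedding of lattices is the one above, so it is primitive. The complement of $X$ therefore has first homology $\operatorname{coker}(H^2(Z)\to H^2(X))=0$. With its orientation reversed, it is a positive definite manifold bounded by $Y$.

\smallskip\noindent\emph{$Y$ is not a formal L-space.} Suppose that it is, so that $-Y$ is one too. Then there is a formal L-space $Y_0$ with $|H_1(Y_0)|<\Delta$, and a negative definite $2$-handle cobordism from $Y_0$ to $-Y$. Let $W_0$ be a negative definite filling of $Y_0$ with $H_1(W_0)=0$, and let $W$ be its union with the cobordism.

Apply Donaldson's theorem to $X\cup W$, and reverse the sign of all forms. Since $H_1(X)=0$, the lattice $H_2(W)$ is the orthogonal complement of $\Lambda$ in some $\Z^n$. By uniqueness of the embedding, $H_2(W)\cong\langle\Delta\rangle\oplus\Z^k$ for some $k$. The sublattice $H_2(W_0)$ is primitive of corank one, so it is the kernel of a primitive functional $(\phi_0,\phi_1,\dots,\phi_k)$. Its determinant is
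\[
|H_1(Y_0)|=\phi_0^2+\Delta(\phi_1^2+\dots+\phi_k^2).
\]
This is less than $\Delta$, so $\phi_1=\dots=\phi_k=0$ and $\phi_0=\pm1$. Thus $|H_1(Y_0)|=1$, and $Y_0=S^3$ by the definition of a formal L-space. It follows that $Y$ is $+\Delta$-surgery on a knot in $S^3$.

The tree $\Gamma$ has only two vertices whose valence exceeds their weight, so $X$ is sharp \cite[Corollary 1.5]{OS1}. Greene's theorem \cite[Theorem 3.3]{G2} applies to an L-space which is positive integer surgery on a knot and bounds a sharp manifold. It gives an embedding of $\Lambda\oplus\langle\Delta\rangle$ in $\Z^{a+b}$ which sends the generator of $\langle\Delta\rangle$ to a changemaker vector. A non-zero changemaker vector has an entry equal to $\pm1$. But by uniqueness of the embedding this vector is $\pm\sigma$, whose entries are $\pm2$ and $\pm3$. This contradiction completes the proof.
\end{proof}

\end{document}
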